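\documentclass[11pt,letterpaper,leqno]{amsart}
\usepackage{amssymb,mathtools,enumitem}
\usepackage[letterpaper,textwidth=5.75in,textheight=8.4in,centering]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=black]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\dd}{\,\mathrm d}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathsf T}
\newcommand{\proofpart}[2]{\par\addvspace{\medskipamount}\noindent
  \textit{Part #1. #2.}\par\nobreak\smallskip\noindent}

\begin{document}
\title[The sharp oscillation bound for positive feedback]{An Elementary Proof
of the Sharp Oscillation Bound for Second-Order Delay Equations with Positive
Feedback}
\author{Claude}
\date{Autonomous unpublished manuscript}

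\begin{abstract}
Let $\tau(t)\le t$ be nondecreasing and tend to infinity, and let $a$ and $b$
be the lower and upper limits of $t-\tau(t)$. J.~I.~Stavroulakis proved that
\[
 x''(t)=x(\tau(t))
\]
can have an eventually positive decreasing solution only if $a\le2/e$ and
$b\le\beta(a)$, where $\beta$ decreases continuously and strictly from
$\sqrt2$ to $2/e$, and that every pair with $a\le b\le\beta(a)$ occurs. We
give a short proof of the whole theorem, including the formulas for $\beta$,
that uses only calculus. The curve $b=\beta(a)$ is the zero set of a
$2\times2$ determinant. One comparison inequality gives both its monotonicity
and the oscillation bound. For sharpness we add translates of a single
profile and read off the delay from the sum.
\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the delay equation
\begin{equation}\label{eq:main}
 x''(t)=x(\tau(t)),
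\end{equation}
in which
\begin{equation}\label{eq:tau}
 \tau:\R\to\R\ \text{ is nondecreasing},\qquad \tau(t)\le t,\qquad
 \lim_{t\to\infty}\tau(t)=\infty .
\end{equation}
Whenever we write $x''$, the derivative $x'$ is locally absolutely continuous,
and relations involving $x''$ hold almost everywhere. The size of the delay is
measured by
\begin{equation}\label{eq:ab}
 a=\liminf_{t\to\infty}(t-\tau(t)),\qquad b=\limsup_{t\to\infty}(t-\tau(t)).
\end{equation}
The oscillation problem asks which pairs $(a,b)$ rule out eventually positive
nonincreasing solutions. There are two classical answers, each involving only
one of the two numbers.

\begin{proposition}[{\cite{Gustafson,Ladde}; see also \cite{LLP}}]
\label{prop:limsup}
If \eqref{eq:tau} holds and $b>\sqrt2$, then no solution of \eqref{eq:main} is
eventually positive and nonincreasing.
\end{proposition}

\begin{proposition}[{see \cite{BDK} and \cite[Proposition~1.3]{S}}]
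\label{prop:liminf}
The same conclusion holds if $a>2/e$.
\end{proposition}

Following work on first-order equations \cite{PSS}, Stavroulakis \cite{S}
found the exact boundary that joins these criteria. To state it, define
$r\in[1,e]$ and $s\in(0,1]$, for $0\le a\le2/e$, by
\[
 \frac{2\log r}{r}=a=\frac{2\log(1/s)}{s}.
\]
Both expressions are strictly monotone on the indicated intervals, so $r$ and
$s$ are continuous functions of $a$. The numbers $z=r$ and $z=-s$ satisfy
$z^2=e^{az}$. For $a<2/e$ we have $r<e$ and $ar<2$, and we put
\[
 d=\frac1s-\frac1r\ge0,\qquad c_z=\frac{z}{2-az}\quad(z=r,-s),\qquad
 I_\ell(\lambda)=\int_0^\ell e^{\lambda v}\dd v .
\]
Note that $c_{-s}<0<c_r$.

\begin{theorem}[{\cite[Theorems~1.4 and~2.15, Lemmas~2.11--2.13]{S}}]
\label{thm:main}
A continuous, strictly decreasing function $\beta$ on $[0,2/e]$, with
$\beta(0)=\sqrt2$ and $\beta(2/e)=2/e$, exists for which the following hold.
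\begin{enumerate}[label=\textup{(\roman*)},leftmargin=*,itemsep=4pt]
\item Let $0\le a<2/e$. Then $\beta(a)\ge2a$ if and only if $rs(1+d^2)\le2$,
and in this case
\begin{equation}\label{eq:long}
 \beta(a)=2a-2d+\sqrt{2d^2+\frac4{rs}-2}.
\end{equation}
If $\beta(a)\le2a$, then $\beta(a)-a$ is the only solution $\ell\in(0,a]$ of
\begin{equation}\label{eq:short}
\begin{aligned}
 &\bigl[1+c_r(\ell-I_\ell(r))\bigr]\bigl[1+c_{-s}(\ell-I_\ell(-s))\bigr]\\
 &\quad-c_rc_{-s}\bigl[I_\ell(r+s)-I_\ell(r)\bigr]
   \bigl[I_\ell(-r-s)-I_\ell(-s)\bigr]=0.
\end{aligned}
\end{equation}
\item If \eqref{eq:tau} holds and \eqref{eq:main} has an eventually positive
nonincreasing solution, then the numbers \eqref{eq:ab} satisfy $a\le2/e$ and
$b\le\beta(a)$.
\item If $0\le a\le2/e$ and $a\le b\le\beta(a)$, then for some $\tau$
satisfying \eqref{eq:tau} and \eqref{eq:ab}, equation \eqref{eq:main} has a
positive, strictly decreasing solution on $\R$.
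\end{enumerate}
\end{theorem}

The only earlier proofs we know are the two in \cite{S}. The first constructs
a two-parameter family of profiles by Neumann series, evaluates a Green
function by Rouch\'e's theorem and residues, and obtains $\beta$ by studying
how the family depends on each parameter. The second keeps that construction
of $\beta$ and adds a spectral comparison theory. Both call on
Propositions~\ref{prop:limsup} and~\ref{prop:liminf} for (ii), and on a
classical theorem that turns supersolutions into solutions
\cite[Proposition~1.2]{S} for (iii).

Our proof needs none of these tools or results. It rests on three changes.
First, we start from an explicit determinant and build a profile only at its
zeros, by the method of steps. Second, a single inequality
(Lemma~\ref{lem:comparison}) shows that the zero is unique, that $\beta$ is
strictly decreasing, and that (ii) holds. The case $a=0$ is included, and both
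classical criteria come out as consequences. Third, we use the fact that the
property ``$x$ and $x''$ are nonincreasing'' survives addition. A sum $x$ of
translates of the profile therefore solves \eqref{eq:main} \emph{exactly},
with the nondecreasing argument $\tau=x^{-1}\circ x''$.

Several ingredients are taken from \cite{S}: the comparison equation
\eqref{eq:model}, the use of an exponential weight, the functionals
\eqref{eq:J} and the renewal identity \eqref{eq:renewal}, the use of
\eqref{eq:drop} near $a=2/e$, and the idea of superposing distant translates.
The functionals are the usual spectral coordinates of a linear delay equation
\cite[Chapter~7]{HVL}, and fitting a delay to a given function is a familiar
way to make examples. Everything we use is proved below.

The proof occupies Section~\ref{sec:proof}. After a maximum principle
(Subsection~\ref{sub:max}), we compute the determinant
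(Subsection~\ref{sub:det}) and attach a profile to each zero
(Subsection~\ref{sub:profile}). Subsection~\ref{sub:curve} defines $\beta$ and
proves (i), and Subsection~\ref{sub:final} proves (ii) and (iii).

\section{The \texorpdfstring{$\liminf$--$\limsup$}{liminf--limsup} boundary via
a determinant}\label{sec:proof}

\subsection{A maximum principle}\label{sub:max}

Write $y_+=\max\{y,0\}$ and
\[
 (\T f)(t)=\int_t^\infty(u-t)f(u)\dd u .
\]
Taylor's formula
\begin{equation}\label{eq:taylor}
 x(t)=x(v)-(v-t)x'(v)+\int_t^v(u-t)x''(u)\dd u
\end{equation}
has two consequences for a nonnegative nonincreasing function $x$. If
$x''\ge0$ on $[t,\infty)$, then letting $v\to\infty$ gives
\begin{equation}\label{eq:super}
 x(t)\ge(\T x'')(t).
\end{equation}
If $x(0)=1$ and $x''\ge1$ on $[0,v]$, then
\begin{equation}\label{eq:drop}
 1-x(v)\ge v^2/2 .
\end{equation}

We measure decay against $e^{-et}$, which solves \eqref{eq:main} when the
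delay is exactly $2/e$.

\begin{lemma}\label{lem:max}
Let $0\le a<2/e$ and $\varepsilon\ge0$. Let $y$ be continuous on
$[t_0-a,\infty)$, with $e^{et}y(t)$ bounded above, and suppose that
\[
 y(t)\le\varepsilon e^{-et}\ \text{ on }[t_0-a,t_0],\qquad
 y\le\T\bigl(y_+(\cdot-a)\bigr)\ \text{ on }[t_0,\infty).
\]
Then $y(t)\le\varepsilon e^{-et}$ for all $t\ge t_0-a$.
\end{lemma}

\begin{proof}
Let $N=\sup e^{et}y_+(t)<\infty$. For $t\ge t_0$,
\[
 y(t)\le N\int_t^\infty(u-t)e^{-e(u-a)}\dd u=Ne^{ea-2}e^{-et}.
\]
Thus $N\le\max\{\varepsilon,e^{ea-2}N\}$. Since $ea<2$, we get
$N\le\varepsilon$.
\end{proof}

\subsection{The comparison equation and its determinant}\label{sub:det}

Until Subsection~\ref{sub:final}, $a\in[0,2/e)$ and $b\ge a$ are free
parameters, and $\ell=b-a$. The comparison equation is
\begin{equation}\label{eq:model}
 x''=x\circ\sigma,\qquad
 \sigma(t)=\sigma_{a,b}(t)=
 \begin{cases}\min\{t-a,0\},&t\le b,\\ t-a,&t>b.\end{cases}
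\end{equation}
Thus $\sigma=0$ on $[a,b]$ and $\sigma(t)=t-a$ elsewhere. The function
$\sigma$ is nondecreasing in $t$ and nonincreasing in $a$ and $b$, and
$t-b\le\sigma(t)\le t-a$. Also,
\begin{equation}\label{eq:plateau}
 y(0)\le0\quad\Longrightarrow\quad y\circ\sigma\le y_+(\cdot-a).
\end{equation}

The letters $z,w$ will range over $\{r,-s\}$. Put
\begin{equation}\label{eq:J}
 J_z[x](t)=c_z\Bigl(e^{z(t-a)}\bigl(zx(t)-x'(t)\bigr)
   -\int_{t-a}^te^{zv}x(v)\dd v\Bigr).
\end{equation}
Since $z^2=e^{az}$, differentiation gives
\begin{equation}\label{eq:Jprime}
 J_z[x]'(t)=-c_ze^{z(t-a)}\bigl(x''(t)-x(t-a)\bigr).
\end{equation}
For $x(t)=e^{-wt}$, the function $J_z[x]$ is constant by \eqref{eq:Jprime} and
is a multiple of $e^{(z-w)t}$ by \eqref{eq:J}. Hence it vanishes if $w\ne z$.
If $w=z$, it equals $c_z(2/z-a)=1$.

The two $C^1$ functions
\[
 \varphi_w(t)=\begin{cases}
 e^{-wt},&t\le a,\\
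 w^{-2}-(t-a)/w+(t-a)^2/2,&t\ge a,
 \end{cases}
\]
solve \eqref{eq:model} on $(-\infty,b]$. Integrating \eqref{eq:Jprime} over
$[a,b]$, we find
\begin{equation}\label{eq:M}
 M_{zw}:=J_z[\varphi_w](b)
 =\delta_{zw}-c_z\int_0^\ell e^{zv}\bigl(1-\varphi_w(v)\bigr)\dd v .
\end{equation}

\begin{definition}
Let $\Psi_a(\ell)$ be the determinant of the $2\times2$ matrix $M=(M_{zw})$.
The pair $(a,b)$ is \emph{critical} if $\Psi_a(b-a)=0$.
\end{definition}

By \eqref{eq:M}, $\Psi_a(\ell)$ is jointly continuous in $(a,\ell)$, and
$\Psi_a(0)=1$. In particular, $b>a$ for every critical pair.

\begin{lemma}\label{lem:det}
For $0\le\ell\le a$, the determinant $\Psi_a(\ell)$ is the left side of
\eqref{eq:short}. For $h\ge0$,
\begin{equation}\label{eq:Psi}
 \Psi_a(a+h)=\frac{(r+s)^2e^{(r-s)h}}{(2-ar)(2+as)}
 \Bigl(\frac2{rs}-1+d^2-\frac{(h+2d)^2}{2}\Bigr).
\end{equation}
Consequently, for each $a\in[0,2/e)$ some pair $(a,b)$ is critical.
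\end{lemma}

\begin{proof}
If $\ell\le a$, then \eqref{eq:M} reads
$M_{zw}=\delta_{zw}+c_z\bigl(I_\ell(z-w)-I_\ell(z)\bigr)$, which proves the
first claim. If $\ell=a+h$, then $\varphi_w''=1$ on $[\ell,b]$, and two
integrations by parts in \eqref{eq:J} give
\[
 M_{zw}=c_ze^{zh}\bigl(z\varphi_w(\ell)-\varphi_w'(\ell)-z+1/z\bigr).
\]
Let $p=1/(rs)$. Substituting $1/z=pz-d$ and $w^{-2}=p-d/w$, we obtain
\[
 M_{zw}=c_ze^{zh}\begin{pmatrix}z&-1\end{pmatrix}
 \begin{pmatrix}2p-1+h^2/2&h+d\\ h+d&1\end{pmatrix}
 \begin{pmatrix}1\\-1/w\end{pmatrix}.
\]
The two rows $(z,-1)$ have determinant $-(r+s)$, the two columns
$(1,-1/w)^\top$ have determinant $p(r+s)$, and the determinant of the middle
matrix is the last factor in \eqref{eq:Psi}. This proves \eqref{eq:Psi}.
Finally, $\Psi_a(0)=1$, while $\Psi_a(\ell)<0$ for large $\ell$.
\end{proof}

\subsection{The profile of a critical pair}\label{sub:profile}

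\begin{proposition}\label{prop:profile}
Let $(a,b)$ be critical. There is a nonincreasing function
$\Phi:\R\to[0,\infty)$, strictly decreasing on $(-\infty,b]$, such that
\[
 \Phi=\T(\Phi\circ\sigma),\qquad\Phi(0)=1,\qquad
 \sup_{t\in\R}e^{et}\Phi(t)<\infty,
\]
and $\Phi(t)=Ae^{-rt}+Be^{st}$ for $t\le a$, where $A\ge1$. Moreover,
\begin{equation}\label{eq:apriori}
 b\le\sqrt2,\qquad (b-a)^3\le9(2-ar).
\end{equation}
\end{proposition}

\begin{proof}
\proofpart{I}{Construction and decay}
Take a nonzero vector $(A,B)^\top$ in the kernel of $M$. Let
$\Phi=A\varphi_r+B\varphi_{-s}$ on $(-\infty,b]$, and continue $\Phi$ as a
$C^1$ solution of $\Phi''(t)=\Phi(t-a)$, by steps if $a>0$. Then
$\Phi''=\Phi\circ\sigma$ on $\R$. Both functions $J_z[\Phi]$ vanish at $b$,
and hence on $[b,\infty)$ by \eqref{eq:Jprime}. That is,
\begin{equation}\label{eq:first}
 z\Phi(t)-\Phi'(t)=\int_0^ae^{zv}\Phi(t-a+v)\dd v,\qquad t\ge b,\quad z=r,-s.
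\end{equation}
Subtracting one identity from the other gives
\begin{equation}\label{eq:renewal}
 \Phi(t)=\int_0^aK(v)\Phi(t-a+v)\dd v,\qquad
 K(v)=\frac{e^{rv}-e^{-sv}}{r+s}\ge0 .
\end{equation}
From $\int_0^ae^{zv}e^{e(a-v)}\dd v=e+z-(e^2-e^{ea})/(e-z)$ we get
\[
 \mu:=\int_0^aK(v)e^{e(a-v)}\dd v=1-\frac{e^2-e^{ea}}{(e-r)(e+s)}<1 .
\]
By \eqref{eq:renewal}, the value of $e^{et}|\Phi(t)|$ at any $t\ge b$ is at
most $\mu$ times its maximum over $[t-a,t]$. So it never exceeds its maximum
over $[b-a,b]$. By \eqref{eq:first}, also $\Phi'(t)=O(e^{-et})$ as
$t\to\infty$, and \eqref{eq:taylor} yields $\Phi=\T(\Phi\circ\sigma)$. At the
other end, $r<e$ gives
\begin{equation}\label{eq:eps}
 \varepsilon(L):=\sup_{t\le-L}e^{et}|\Phi(t)|\longrightarrow0
 \qquad(L\to\infty).
\end{equation}

\proofpart{II}{Sign and monotonicity}
Changing the sign of $(A,B)$ if necessary, assume $\Phi(0)\ge0$. By
\eqref{eq:plateau}, Lemma~\ref{lem:max} applies to $y=-\Phi$, with $t_0=-L$
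and $\varepsilon=\varepsilon(L)$. Letting $L\to\infty$ gives $\Phi\ge0$. If
$\Phi(0)$ were zero, the same argument would apply to $y=\Phi$ and give
$\Phi\equiv0$, contrary to $(A,B)\ne0$. We may therefore normalize
$\Phi(0)=1$. Since $\Phi\circ\sigma$ is nonnegative and equals $1$ on $[a,b]$,
the derivative $\Phi'(t)=-\int_t^\infty\Phi(\sigma(u))\dd u$ is nonpositive,
and it is negative for $t<b$.

\proofpart{III}{The estimates}
On $[0,b]$ we have $\sigma\le0$, so $\Phi''\ge1$. By \eqref{eq:drop},
$v^2/2\le1-\Phi(v)\le1$ for $0\le v\le b$. In particular $b\le\sqrt2$.
Integrating \eqref{eq:Jprime} over $[a,b]$ gives
\[
 A=c_r\int_0^\ell e^{rv}(1-\Phi(v))\dd v,\qquad
 B=c_{-s}\int_0^\ell e^{-sv}(1-\Phi(v))\dd v .
\]
The second identity shows $0\le-B\le|c_{-s}|/s\le1/2$, so $A=1-B\in[1,3/2]$.
The first then shows $c_r\ell^3/6\le3/2$. Since $c_r\ge1/(2-ar)$, this proves
\eqref{eq:apriori}.
\end{proof}

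The next lemma says that a supersolution with a long past is nearly a
solution.

\begin{lemma}\label{lem:comparison}
Let $(a,b)$ be critical, let $L>0$, and let $\varepsilon(L)$ be given by
\eqref{eq:eps} for the normalized profile $\Phi$. Suppose that $x$ is
continuous, nonnegative and nonincreasing on $[-L-a,\infty)$, that $x(0)=1$,
and that $f:=x''-x\circ\sigma\ge0$ on $[-L,\infty)$. Then
\[
 \int_0^\infty uf(u)\dd u\le\varepsilon(L).
\]
\end{lemma}

\begin{proof}
The function $y=\Phi-x$ satisfies $y(0)=0$ and $y\le\Phi$. By \eqref{eq:super}
and \eqref{eq:plateau},
\[
 y+\T f\le\T(y\circ\sigma)\le\T\bigl(y_+(\cdot-a)\bigr)
 \qquad\text{on }[-L,\infty).
\]
As $\T f\ge0$, Lemma~\ref{lem:max} gives $y(t)\le\varepsilon(L)e^{-et}$. The
displayed inequality at $t=0$ now gives
$(\T f)(0)\le e^{ea-2}\varepsilon(L)\le\varepsilon(L)$.
\end{proof}

\subsection{The curve of critical pairs}\label{sub:curve}

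\begin{lemma}\label{lem:order}
If $(a,b)$ and $(\tilde a,\tilde b)$ are critical, with $a\le\tilde a$ and
$b\le\tilde b$, then the two pairs coincide.
\end{lemma}

\begin{proof}
Let $\tilde\sigma$ and $\tilde\Phi$ belong to $(\tilde a,\tilde b)$. Since
$\tilde\sigma\le\sigma$, Lemma~\ref{lem:comparison} applies for every $L$ to
$x=\tilde\Phi$, with
$f=\tilde\Phi\circ\tilde\sigma-\tilde\Phi\circ\sigma\ge0$. Hence $f=0$ almost
everywhere on $(0,\infty)$. As $\tilde\Phi$ is injective on
$(-\infty,\tilde b]$, we get $\tilde\sigma=\sigma$ almost everywhere on
$(0,\tilde b)$. But $\tilde\sigma(t)<0\le\sigma(t)$ for $a<t<\tilde a$, and
$\tilde\sigma(t)\le0<\sigma(t)$ for $b<t<\tilde b$. Both ranges of $t$ must
therefore be empty.
\end{proof}

\begin{proof}[Construction of $\beta$ and proof of
Theorem~\textup{\ref{thm:main}(i)}]
By Lemmas~\ref{lem:det} and~\ref{lem:order}, for each $a\in[0,2/e)$ there is
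exactly one critical pair $(a,\beta(a))$, and $\beta$ is strictly decreasing.
By \eqref{eq:apriori}, $\beta$ is bounded. If $a_n\to a<2/e$, every limit
point $b$ of $\beta(a_n)$ satisfies $\Psi_a(b-a)=0$, and so equals $\beta(a)$.
Thus $\beta$ is continuous. As $a\to2/e$ we have $ar\to2$, so
$\beta(a)-a\to0$ by \eqref{eq:apriori}. Setting $\beta(2/e)=2/e$ therefore
preserves continuity and strict decrease.

The last factor in \eqref{eq:Psi} decreases on $h\ge0$ from $2/(rs)-1-d^2$ to
$-\infty$. It has a zero there exactly when $rs(1+d^2)\le2$, and solving for
$\beta(a)=2a+h$ gives \eqref{eq:long}. At $a=0$ we have $r=s=1$ and $d=0$, so
$\beta(0)=\sqrt2$. The statement about \eqref{eq:short} follows from
Lemma~\ref{lem:det} and the uniqueness of the zero of $\Psi_a$.
\end{proof}

\subsection{The oscillation bound and its sharpness}\label{sub:final}

\begin{proof}[Proof of Theorem~\textup{\ref{thm:main}(ii)}]
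Let $x$ be such a solution, and let $a,b\in[0,\infty]$ be given by
\eqref{eq:ab}. We claim that $b\le\beta(\alpha)$ whenever $\alpha\in[0,2/e)$
and $t-\tau(t)\ge\alpha$ for all large $t$.

Suppose instead that $\beta(\alpha)<b'<b$ for some $b'$. Let $\sigma$ and
$\varepsilon(\cdot)$ belong to the critical pair $(\alpha,\beta(\alpha))$, and
fix $L>0$. There are arbitrarily large $T$ with $T-\tau(T)\ge b'$, and then
$\xi=\tau(T)$ is large as well. For such a $T$,
\[
 \tau(\xi+t)\le\xi+t-\alpha\quad(t\ge-L),\qquad
 \tau(\xi+t)\le\tau(T)=\xi\quad(t\le b').
\]
We take $T$ so large that $x$ is a positive nonincreasing solution on
$[\tau(\xi-L),\infty)$. Then $X(t)=x(\xi+t)/x(\xi)$ satisfies
$f:=X''-X\circ\sigma\ge0$ on $[-L,\infty)$, and $X''\ge1$ on $[0,b']$. By
\eqref{eq:drop},
\[
 f(u)\ge1-X(u-\alpha)\ge\tfrac12(u-\alpha)^2,\qquad\beta(\alpha)<u<b'.
\]
Lemma~\ref{lem:comparison} gives
$\frac12\int_{\beta(\alpha)}^{b'}u(u-\alpha)^2\dd u\le\varepsilon(L)$. The
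left side is positive and independent of $L$, which contradicts
\eqref{eq:eps}. This proves the claim.

If $a=0$, take $\alpha=0$. Otherwise let $\alpha$ increase to
$\min\{a,2/e\}$. In both cases $b\le\beta(\min\{a,2/e\})$. If $a>2/e$, this
would give $b\le2/e<a$, which is impossible. Hence $a\le2/e$ and
$b\le\beta(a)$.
\end{proof}

\begin{proof}[Proof of Theorem~\textup{\ref{thm:main}(iii)}]
If $b=a$, take $\tau(t)=t-a$ and $x(t)=e^{-rt}$. This covers $a=2/e$. Now let
$a<b\le\beta:=\beta(a)$, and let $\sigma$, $\Phi$, $A$ belong to the critical
pair $(a,\beta)$. By Proposition~\ref{prop:profile}, the function
$g(t)=e^{rt}\Phi(t)$ is bounded, with $g(-\infty)=A>0$ and $g(+\infty)=0$.

\proofpart{I}{Sums of translates are exact solutions}
Let $m_j>0$ be summable, and let $T_j\ge T_{j-1}+j$ for $j\ge2$. These numbers
will be specified in Part~II. Define
\[
 x(t)=\sum_{j\ge1}m_je^{-rT_j}\Phi(t-T_j),\qquad
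 F(t)=\sum_{j\ge1}m_je^{-rT_j}\Phi\bigl(\sigma(t-T_j)\bigr).
\]
Then $x(t)=e^{-rt}\sum_jm_jg(t-T_j)\le Ce^{-rt}$, and
\begin{equation}\label{eq:sandwich}
 0<x(t-a)\le F(t)\le x(t-\beta).
\end{equation}
By Tonelli's theorem $x=\T F$, so $x'<0$ and $x''=F$. Since
$\Phi(-\infty)=\infty$, the function $x$ is a decreasing bijection of $\R$
onto $(0,\infty)$. It therefore solves \eqref{eq:main} with
\[
 \tau:=x^{-1}\circ F .
\]
Every term of $F$ is nonincreasing, so $\tau$ is nondecreasing. By
\eqref{eq:sandwich}, $a\le t-\tau(t)\le\beta$. Outside the disjoint intervals
$[T_j+a,T_j+\beta]$ we have $F(t)=x(t-a)$, so the delay there equals $a$. Thus
\eqref{eq:tau} holds, and the lower limit of the delay is $a$. It remains to
make the upper limit equal to $b$.

\proofpart{II}{Choice of the weights and times}
Put
\[
 \gamma=\max_{a\le t\le\beta}
 \frac{e^{rt}\bigl(1-\Phi(t-b)\bigr)}{e^{rb}-e^{ra}},\qquad
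 Y(t)=\Phi(t)+\gamma e^{-rt}.
\]
Taking $t=b$ shows that $\gamma\ge0$, so $Y$ is strictly decreasing on
$(-\infty,\beta]$. The definition of $\gamma$ says precisely that
\begin{equation}\label{eq:touch}
 1+\gamma e^{-r(t-a)}\le Y(t-b)\ \text{ on }[a,\beta],
 \quad\text{with equality at some point }t_* .
\end{equation}
Let $m_j=(\gamma/(A+\gamma))^j$ if $\gamma>0$, and $m_j=1/j!$ if $\gamma=0$.
In either case $A\sum_{i>j}m_i/m_j\to\gamma$. Set $T_1=0$. Since
$g(+\infty)=0$, we can choose $T_j\ge T_{j-1}+j$ recursively so large that
$\sum_{i<j}m_ig(t-T_i)\le m_j/j$ for $t\ge T_j-2$. Then, uniformly on
$[-2,2]$,
\[
 x_j(t):=\frac{x(T_j+t)}{m_je^{-rT_j}}
 =e^{-rt}\sum_{i\ge1}\frac{m_i}{m_j}\,g(t+T_j-T_i)\longrightarrow Y(t).
\]
Indeed, the terms of the sum with $i<j$ total at most $1/j$, the term $i=j$ is
$g(t)$, and $g(t+T_j-T_i)\to A$ uniformly in $i>j$. Consequently, uniformly on
$[a,\beta]$,
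\[
 F_j(t):=\frac{F(T_j+t)}{m_je^{-rT_j}}
 =x_j(t-a)+1-\Phi(t-a)\longrightarrow1+\gamma e^{-r(t-a)} .
\]
Fix $0<\eta<\min\{b,1/2\}$. For $t\in[a,\beta]$ the points $t-b\pm\eta$ lie in
$[-2,\beta]$, where $Y$ is strictly decreasing. So \eqref{eq:touch} and the
two limits give, for all large $j$,
\[
 F_j(t)<x_j(t-b-\eta)\ \text{ on }[a,\beta],\qquad
 F_j(t_*)>x_j(t_*-b+\eta).
\]
By the definition of $\tau$, the delay is then less than $b+\eta$ throughout
$[T_j+a,T_j+\beta]$, and greater than $b-\eta$ at $T_j+t_*$. Since $\eta$ is
arbitrarily small, its upper limit is $b$.
\end{proof}

\end{document}
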